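\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\begin{center}
{\large\bf Space of initial conditions for the Fuji-Suzuki-Tsuda system\\ in arbitrary dimension}
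\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $N\geq2$ we construct a smooth projective space of initial conditions for the $2N$-dimensional Fuji-Suzuki-Tsuda system by blowing up $\PP^N\times\PP^N$. The extended affine Weyl group of type $A_{2N+1}^{(1)}$, including the diagram rotation, acts on it by pseudo-isomorphisms, and so does an additional infinite dihedral group. The action on the N\'eron-Severi bilattice gives a closed quadratic formula for the degrees of translations. We also prove that pseudo-isomorphisms cannot be avoided: no element of infinite order of the extended affine Weyl group acts by isomorphisms on any family of projective models.
\end{abstract}

\section{Introduction}
\subsection{Background and the results}
Okamoto \cite{Oka} regularised the flow of each Painlev\'e equation on a family of rational surfaces. In Sakai's theory \cite{Sak} the B\"acklund transformations, and with them the discrete Painlev\'e equations, become isomorphisms between such surfaces. Their symmetry and degree growth can then be read from the Picard lattice. In higher dimensions one asks instead for isomorphisms in codimension one, called pseudo-isomorphisms \cite{CT}.

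The Fuji-Suzuki-Tsuda (FST) system \cite{FS,Suz13,Tsu} is a $2N$-dimensional generalisation of the sixth Painlev\'e equation. For $N=2$, Takenawa \cite{Tak20} lifted its simple reflections $s_j$ and a diagram flip $\rho$ to pseudo-isomorphisms by twelve blow-ups of $(\PP^1)^4$, and deduced quadratic degree growth for translations. He observed that the diagram rotation $\pi$ does not lift to his varieties, and left open the construction of a space that admits it. An earlier four-dimensional construction by Sasano is discussed in \cite[\S1.1]{Tak20}. The four-dimensional Garnier system was later treated in the same way \cite{Tak24}. In arbitrary dimension, Dzhamay, Stokes and Willox \cite{DSW} have recently regularised the autonomous $(1,s)$-staircase reductions of the discrete KdV equation as pseudo-automorphisms.

We prove the following for all $N\geq2$ and non-resonant parameters.
\begin{enumerate}
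\item After $4N+4$ blow-ups of $\PP^N\times\PP^N$ along smooth centres, all of $s_j$, $\rho$ and $\pi$ are pseudo-isomorphisms. For $N=2$ this settles the question about $\pi$ with twelve blow-ups, and with Picard rank $14$ in place of $16$. After $2N+2$ more blow-ups, two further involutions $\sigma_0,\sigma_1$ lift as well. Their product is a translation outside the group considered in \cite{Tak20} (Theorem \ref{main}).
\item The degrees of translations are given by a closed formula. Every element acting on the parameters with infinite order has exactly quadratic degree growth (Theorem \ref{degree}).
\item No element of infinite order of $\langle s_j,\pi,\rho\rangle$ acts by isomorphisms on any family of projective models (Theorem \ref{nogo}). Thus Sakai's statement for $N=1$ fails for every $N\geq2$, whatever compactification is chosen.
\end{enumerate}
The main point of the construction is the choice of compactification. We regard the phase space as the complement of the incidence divisor in $\PP^N\times\PP^N$. Then $\pi$ is linear, and the first centres are fibres of the two projections of that divisor. The proof of the third result follows an idea of Bedford and Kim \cite[\S8]{BK}, who found linear degree growth on invariant surfaces of certain pseudo-automorphisms of threefolds.

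\subsection{Fuji-Suzuki-Tsuda system and its B\"acklund transformations}
Let $N\geq2$ and $n=2N+2$. The parameters are $A=(a_0,\dots,a_{n-1},\eta,t)$, where $\sum a_j=1$, $t\neq0,1$, and $a_{j+n}=a_j$. In Suzuki's symmetric form \cite[\S2]{Suz10}, the FST system is the Hamiltonian system in $(x_i,y_i)$, $0\leq i\leq N$, with
\begin{equation}\label{suzuki}
tH=\sum_{i}\Big\{\tfrac12x_i^2y_i^2-x_iy_i\sum_{k=2i+2}^{n-1}a_k+S_i\sum_{k<i}y_k\Big\}+\frac{t}{1-t}\sum_{i,k}S_iy_k,
\end{equation}
where $S_i=x_i(x_iy_i+a_{2i+1})$. It is restricted to $\sum x_iy_i=-\eta$ and taken modulo $(x,y)\mapsto(cx,c^{-1}y)$.

We rewrite it so that even and odd indices play the same role. Let $V=V_0\oplus V_1$ be the space of sequences $(u_j)_{j\in\Z}$ with
\[
u_{j+n}=t^{-1}u_j\quad(j\text{ even}),\qquad u_{j+n}=t\,u_j\quad(j\text{ odd}),
\]
split into even and odd terms. Let $\Lambda_j\subset\Z/n\Z$ be the set of the $N+1$ residues with the parity of $j$. Subscripts of $\Lambda$ and $V$, and later of $\cH$ and $h$, are read modulo $2$, and $\ve$ denotes a parity. Put
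\[
f_j=u_{j+1}-u_{j-1},\qquad r_j=u_jf_j,\qquad \mu=\sum_{j\in\Lambda_0}r_j=-\sum_{j\in\Lambda_1}r_j .
\]
The $r_j$ are $n$-periodic. Since $t\neq1$, the $f_j$ with $j\in\Lambda_\ve$ are coordinates on $V_{\ve+1}$. Hence $\mu$ is a perfect pairing between $V_0$ and $V_1$. Setting $x_i=u_{2i+1}$ and $y_i=f_{2i+1}$, we identify the phase space with
\[
U_A=\{\mu=\eta\}/\C^\times .
\]

Define $\theta_j$ ($j\in\Z$) by $\theta_{j-1}-\theta_j=a_j$ and $\theta_0+\dots+\theta_{n-1}=0$, so that $\theta_{j+n}=\theta_j-1$. We have $\sum_{k<i}y_k+\frac t{1-t}\sum_ky_k=u_{2i}$. Therefore, on $\mu=\eta$ and up to a constant, \eqref{suzuki} equals $-\frac12\sum_{j=0}^{n-1}(-1)^jz_j^2$ with $z_j=u_ju_{j+1}-\theta_j$. The FST system on the family $U_A$ over the $t$-line is thus the kernel of $d\Theta$, where
\[
\Theta=\sum_{i=0}^Nf_{2i+1}\,du_{2i+1}+\frac12\sum_{j=0}^{n-1}(-1)^jz_j^2\,\frac{dt}{t}.
\]

We consider the following birational maps $U_A\dashrightarrow U_{\bar A}$.
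\begin{center}
Actions on parameters\\[2pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
&$\bar a_j$&$\bar\eta$&$\bar t$\\\hline
$s_i$&$-a_i$ ($j=i$), $a_j+a_i$ ($j=i\pm1$), $a_j$ (otherwise)&$\eta+(-1)^ia_i$&$t$\\\hline
$\pi$&$a_{j+1}$&$-\eta$&$t^{-1}$\\\hline
$\rho$&$a_{-j}$&$\eta$&$t^{-1}$\\\hline
$\sigma_\ve$&$a_j$&$-\eta-(-1)^\ve\sum_{k\in\Lambda_\ve}a_k$&$t^{-1}$\\\hline
\end{tabular}
\end{center}
\begin{center}
Actions on dependent variables\\[2pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}\hline
$s_i$&$\bar u_j=u_j+a_j/f_j$ for $j\equiv i \pmod n$, and $\bar u_j=u_j$ otherwise\\\hline
$\pi$&$\bar u_j=u_{j+1}$\\\hline
$\rho$&$\bar u_j=(-1)^ju_{-j}$\\\hline
$\sigma_\ve$&$\bar u_j=1/u_j$ and $\bar f_j=-u_j(r_j+a_j)$ for $j\in\Lambda_\ve$\\\hline
\end{tabular}
\end{center}
For $N=2$ the first three rows become those of \cite{Tak20} under
\[
(q_1,q_2,p_1,p_2)=(u_1/u_{-3},\ u_{-1}/u_{-3},\ u_{-3}f_1,\ u_{-3}f_{-1}).
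\]
The $s_i$ generate the affine Weyl group $W$ of type $A^{(1)}_{2N+1}$ \cite{Suz10}, and $s_i$ exchanges $\theta_{j-1}$ and $\theta_j$ for all $j\equiv i$. The maps $\pi,\rho$ generate a finite dihedral group which permutes the $s_i$ by conjugation. We write
\[
\widetilde W=\langle W,\pi,\rho\rangle,\qquad \cG=\langle\widetilde W,\sigma_0,\sigma_1\rangle .
\]
The $\sigma_\ve$ are involutions, and $\tau=\sigma_0\circ\sigma_1$ sends $\eta$ to $\eta-1$ and fixes the other parameters.

We claim no novelty for these transformations. The $s_i$ and $\pi$ are in \cite{FS,Suz13}, while $\rho$ and symmetries of the kind $\sigma_\ve,\tau$ are in \cite[\S8]{Tsu}. The formula for $s_i$ is a form of the Noumi-Yamada action \cite{NY} and of Adler's recutting map \cite{Adl}. It is also the lattice potential KdV equation with a twisted periodicity; compare \cite{OKHQ}. Since our normalisation differs from those sources, we include a verification.

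\begin{proposition}\label{BT}
The elements of $\cG$ are B\"acklund transformations of the FST system.
\end{proposition}
\begin{proof}
We show that the generators change $\Theta$ by closed forms. A common shift of the $\theta_j$ does so on $\mu=\eta$, so their normalisation can be ignored.

For $\pi$ we have $\bar z_j=z_{j+1}$. Modulo an exact form, the first sum in $\Theta$ changes by $u_{n+1}du_n-u_1du_0=-u_0u_1\,dt/t$. The second changes by $\frac12(z_n^2-z_0^2)\,dt/t=(z_0+\frac12)\,dt/t$. The total is closed.

For $\rho$ we have $\bar f_jd\bar u_j=f_{-j}du_{-j}$ and $\bar z_j=-z_{-j-1}$. So $\Theta$ becomes the same expression with indices shifted by $-n$, which is covered by the case of $\pi$.

For $s_1$, the first sum changes by $-a_1df_1/f_1$, and
\[
z_1^2-z_0^2=(r_1+a_1)\{u_1(u_0+u_2)-\theta_0-\theta_1\}
\]
changes by a constant.

Finally, $\sigma_1$ sends $(x_iy_i,y_i,S_i)$ to $(-x_iy_i-a_{2i+1},-S_i,-y_i)$. Hence $\sum y_idx_i$ changes by a closed form, and $tH+\bar t\bar H$ is constant by \eqref{suzuki}. The other generators are conjugates of these by powers of $\pi$.
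\end{proof}

Throughout, $A$ is \emph{non-resonant}, meaning that
\begin{equation}\label{NR}
\theta_i-\theta_j\notin\Z\quad(i\not\equiv j\bmod n),\qquad \eta\notin\Z a_0+\dots+\Z a_{n-1}.
\end{equation}
This condition is preserved by $\cG$.

\subsection{Basic facts}
We identify a prime divisor with its valuation of the function field, so that it makes sense on every birational model. The divisor obtained by blowing up an irreducible subvariety depends only on a neighbourhood of the generic point of that subvariety.

A birational map of smooth projective varieties is a \emph{pseudo-isomorphism} if it is an isomorphism outside subsets of codimension at least two. Equivalently, it induces a bijection between the sets of prime divisors. Pseudo-isomorphisms induce isomorphisms of Picard groups compatibly with composition. By duality they act on the N\'eron-Severi bilattice $H^2\times H_2$, preserving the intersection pairing; see \cite{DO} and \cite[\S2]{CT}. As in \cite{CT,Tak24}, a \emph{space of initial conditions} for a group of transformations is a family of such varieties on which the group acts by pseudo-isomorphisms.

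\section{Construction of the space of initial conditions}
Since $\eta\neq0$, we have
\[
U_A=\big(\PP(V_0)\times\PP(V_1)\big)\setminus I,\qquad I=\{\mu=0\}.
\]
In homogeneous coordinates the function $r_j$ is $\eta u_jf_j/\mu$.

Let $o_j\in\PP(V_j)$ be the point with $u_k=0$ for all $k\in\Lambda_j\setminus\{j\}$. Let $o'_j\in\PP(V_{j+1})$ be the point with $f_k=0$ for the same $k$. All coordinates $u_i$ ($i\in\Lambda_{j+1}$) of $o'_j$ are non-zero. Put
\[
Z_j=\{o_j\}\times\{f_j=0\},\qquad Z'_j=\{o'_j\}\times\{u_j=0\},\qquad Q_j=\{\eta u_jf_j+a_j\mu=0\},
\]
with the factors in the appropriate order. The subvarieties $Z_j$ ($j\in\Lambda_\ve$) and $Z'_j$ ($j\in\Lambda_{\ve+1}$) are the fibres of $I\to\PP(V_\ve)$ over $n$ distinct points. They are disjoint copies of $\PP^{N-1}$, and we call them \emph{family $\ve$}.

The hypersurface $Q_j$ is the closure of $\{r_j+a_j=0\}$ and contains $Z_j$. It is smooth, because $a_j\neq0$ and $\eta+(-1)^ja_j\neq0$ make its bilinear form non-degenerate.

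We use the same symbol for a subvariety and its strict transforms. Let $\cX_A$ be obtained from $\PP(V_0)\times\PP(V_1)$ by the following blow-ups.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
&centres&exceptional divisors\\
Step 1&$Z_j$ ($j$ even), $Z'_j$ ($j$ odd)&$D_j$, $D'_j$\\
Step 2&$C_j=D_j\cap Q_j$ ($j$ even)&$E_j$\\
Step 3&$Z_j$ ($j$ odd), $Z'_j$ ($j$ even)&$D_j$, $D'_j$\\
Step 4&$C_j=D_j\cap Q_j$ ($j$ odd)&$E_j$
\end{tabular}
\end{center}
Let $\cX_A^\flat$ be obtained in the same way with all $Z'_j$ omitted.

\begin{proposition}
The centres in each step are smooth, irreducible and disjoint. Hence $\cX_A$ and $\cX_A^\flat$ are smooth projective rational varieties, of Picard rank $6N+8$ and $4N+6$ respectively.
\end{proposition}
\begin{proof}
Disjointness is clear, and so is Step 1. In Step 2, $C_j$ is the exceptional divisor of the blow-up of the smooth variety $Q_j$ along $Z_j$.

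Two centres from different families are disjoint or meet in one reduced point. Moreover,
\begin{equation}\label{contain}
\text{if a centre $Z$ of the other family meets $Z_j$, then $Z\subset Q_j$.}
\end{equation}
Indeed, $Z$ is then the fibre of $I$ over a point of $\PP(V_{j+1})$ at which $f_j=0$, so both $f_j$ and $\mu$ vanish on $Z$.

Let $Z$ belong to family $1$. Step 1 blows up $Z$ at finitely many points. By \eqref{contain}, the ideal of each centre $C_k$ of Step 2 restricts on $Z$ to the ideal of $D_k$, which is invertible. So Step 2 does not change $Z$, and the centres of Step 3 are smooth.

For Step 4 it suffices to show that, after Step 2, $Q_j$ is smooth along $Z_j$ for odd $j$. We need only look above a point $p$ where $Z_j$ meets a member $Z$ of family $0$. By \eqref{contain}, $Z\subset Q_j$, so $Q_j$ is smooth above $p$ after Step 1.

Step 2 matters only if $Z=Z_k$ with $k$ even. Normalise $u_j=u_k=1$. At $p$ we have $d\mu=df_k-df_j$, so the equations of $Q_j$ and $Q_k$ have differentials
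\[
(\eta-a_j)\,df_j+a_j\,df_k,\qquad -a_k\,df_j+(\eta+a_k)\,df_k .
\]
Their determinant is $\eta(\eta-a_j+a_k)\neq0$. Thus $Q_j$ and $Q_k$ cut the fibre $\PP^N$ of $D_k$ over $p$ in two different hyperplanes. It follows that $Q_j$ is transversal to $C_k$ above $p$, and remains smooth there after Step 2.
\end{proof}

The prime divisors of $\cX_A$ are $I,D_j,D'_j,E_j$ and the closures of the prime divisors of $U_A$. Among the latter are
\[
F_j=\{f_j=0\},\qquad F'_j=\{u_j=0\}.
\]
To follow these divisors we use two birational models for each parity $\ve$. Let
\[
\A_\ve=\Big\{(r_k)_{k\in\Lambda_\ve}\ \Big|\ \sum r_k=(-1)^\ve\eta\Big\}\simeq\C^N .
\]
Model $(\mathrm I_\ve)$ is $\PP(V_\ve)\times\A_\ve$, with coordinates $(u_k;r_k)_{k\in\Lambda_\ve}$. Model $(\mathrm{II}_\ve)$ is $\PP(V_{\ve+1})\times\A_\ve$, with coordinates $(f_k;r_k)_{k\in\Lambda_\ve}$.

\begin{lemma}\label{models}
Let $j\in\Lambda_\ve$.
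\begin{enumerate}
\item In $(\mathrm I_\ve)$, $D'_j$ is the divisor $u_j=0$. The divisors $D_j$ and $F'_j$ are obtained by blowing up $\{o_j\}\times\A_\ve$ and $\{u_j=r_j=0\}$ respectively.
\item In $(\mathrm{II}_\ve)$, $D_j$ is the divisor $f_j=0$. The divisors $D'_j$ and $F_j$ are obtained by blowing up $\{o'_j\}\times\A_\ve$ and $\{f_j=r_j=0\}$ respectively.
\item In both models, $E_j$ is obtained by blowing up $D_j\cap\{r_j+a_j=0\}$, and $I$ is the divisor at infinity of $\A_\ve\subset\PP^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The products $u_kf_k$ are homogeneous coordinates on the closure $\PP^N$ of $\A_\ve$, and the hyperplane at infinity is $\mu=0$. This gives the statement on $I$.

Near a general point of $Z_j$, normalise $u_j=1$ and $f_l=1$ for some $l\in\Lambda_\ve\setminus\{j\}$. Local coordinates on the blow-up of $Z_j$ are the remaining $f_k$ and the ratios $u_k/f_j$ ($k\neq j$), and $D_j$ is given by $f_j=0$. Since $r_k/r_j=f_k\cdot(u_k/f_j)$, these ratios may be replaced by coordinates of $\A_\ve$. So $D_j$ is $\{f_j=0\}$ in $(\mathrm{II}_\ve)$, and $C_j$ is $\{f_j=r_j+a_j=0\}$. The relation $u_j=r_j/f_j$ gives the description of $F_j$. Exchanging $u$ and $f$ gives those of $D'_j$ and $F'_j$ in $(\mathrm I_\ve)$.

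Where all $r_k\neq0$, the two models are related by the standard Cremona map $u_k=r_k/f_k$. It exchanges each coordinate hyperplane with the exceptional divisor over the opposite coordinate point. All $r_k$ are non-zero at the generic point of $C_j$, because $a_j\neq0$ and $N\geq2$. The remaining statements follow.
\end{proof}

\begin{theorem}\label{main}
Let $N\geq2$ and let $A$ be non-resonant. Every element of $\cG$ lifts to a pseudo-isomorphism $\cX_A\dashrightarrow\cX_{\bar A}$, and every element of $\widetilde W$ lifts to a pseudo-isomorphism $\cX^\flat_A\dashrightarrow\cX^\flat_{\bar A}$. The generators act on the divisors $I,D_j,D'_j,E_j$ as follows.
\begin{itemize}
\item $s_i$ exchanges $E_i$ with $F_i$ and preserves the others.
\item $\sigma_\ve$ exchanges $D_j$ with $D'_j$ and $E_j$ with $F'_j$ for $j\in\Lambda_\ve$, and preserves the others.
\item $\pi$ and $\rho$ preserve $I$ and change the index $j$ into $j-1$ and $-j$ respectively.
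\end{itemize}
\end{theorem}

\begin{proof}
The maps $\pi$ and $\rho$ are isomorphisms of the products of projective spaces. They preserve $I$ and permute the $Z_j$, $Z'_j$ and $Q_j$ as stated, which settles their case. The map $s_i$ is an isomorphism on $U_A\setminus F_i$, and $\sigma_\ve$ is one on $U_A\setminus\bigcup_{j\in\Lambda_\ve}F'_j$; the images are the corresponding subsets of $U_{\bar A}$. It is therefore enough to prove the first two items, which we do with Lemma \ref{models}.

\smallskip
\emph{$s_i$ on indices of the parity $\ve$ of $i$.} In $(\mathrm{II}_\ve)$ the map is the isomorphism $\bar r_i=r_i+a_i$, with all other coordinates fixed. As $\bar a_i=-a_i$, it exchanges the loci $\{f_i=r_i=0\}$ and $\{f_i=r_i+a_i=0\}$. Hence it exchanges $F_i$ and $E_i$. It preserves $I$, all $D_j,D'_j$, and the $E_j$ with $j\neq i$, for $j\in\Lambda_\ve$.

\smallskip
\emph{$s_i$ on indices of the opposite parity $\ve$.} In $(\mathrm I_\ve)$ the map fixes the $u_k$ and translates $\A_\ve$ by
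\[
\bar r_{i\pm1}=r_{i\pm1}\mp\frac{a_i\,u_{i\pm1}}{u_{i+1}-u_{i-1}} .
\]
The fractions are regular at the generic points of the coordinate hyperplanes of $\PP(V_\ve)$ and of the exceptional divisors over the points $o_j$. Hence $s_i$ is a local isomorphism along all fibres $\A_\ve$ over these generic points, and preserves $D_j$ and $D'_j$. On $D_j$ we have $u_k/u_j=0$ for $k\neq j$. So there $\bar r_j=r_j-a_i$ if $j=i\pm1$, and $\bar r_j=r_j$ otherwise. In both cases $\bar r_j+\bar a_j=r_j+a_j$ on $D_j$, and $E_j$ is preserved.

\smallskip
\emph{$\sigma_\ve$ on indices in $\Lambda_\ve$.} In $(\mathrm I_\ve)$ the map is the product of the standard Cremona map $\bar u_j=1/u_j$ and the affine map $\bar r_j=-r_j-a_j$. It preserves $I$ and exchanges $D_j$ with $D'_j$. It also exchanges $D_j\cap\{r_j+a_j=0\}$ with $D'_j\cap\{r_j=0\}$, and hence $E_j$ with $F'_j$.

\smallskip
\emph{$\sigma_\ve$ on indices in $\Lambda_{\ve+1}$.} For $k\in\Lambda_{\ve+1}$ put $c_k=\bar u_k+u_{k-1}u_ku_{k+1}$. For $i\in\Lambda_\ve$,
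\[
c_{i+1}-c_{i-1}=\bar f_i+u_i(r_{i-1}+r_i+r_{i+1})=u_i(r_{i-1}+r_{i+1}-a_i).
\]
The sequence $c_k$ is quasi-periodic with multiplier $t^{\pm1}\neq1$. So each $c_k$ is a linear combination of the right-hand sides, with coefficients depending only on $t$. In particular it is a linear form on $V_\ve$ whose coefficients are polynomials on $\A_{\ve+1}$. In $(\mathrm{II}_{\ve+1})$ the map is
\[
\bar f_k=-\frac{f_k}{u_{k-1}u_{k+1}},\qquad \bar r_k=r_k-\frac{c_kf_k}{u_{k-1}u_{k+1}} .
\]
It is therefore regular on $O\times\A_{\ve+1}$, where $O\subset\PP(V_\ve)$ is the set on which all $u_i\neq0$. Being an involution, it is an isomorphism onto the corresponding set for $\bar A$. The set $O$ contains the points $o'_k$ and the generic points of the hyperplanes $f_k=0$. The formulae preserve these, and $\bar r_k=r_k$ on $f_k=0$. Hence $D_k$, $D'_k$ and $E_k$ are preserved, and so is $F_k$.

\smallskip
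Each generator thus induces a bijection of prime divisors. The group $\widetilde W$ permutes the $D'_j$ among themselves, which gives the statement for $\cX_A^\flat$.
\end{proof}

\begin{remark}
The construction is uniform in $t$ and gives a smooth family over $\C\setminus\{0,1\}$. The FST vector field is regular on the complement of the \emph{boundary} $I\cup\bigcup_j(D_j\cup D'_j)$. Indeed, it is regular on $U_A$. It is regular at the generic point of $E_j$, because the B\"acklund transformation $s_j$ carries this point to that of $F_j$. It then extends across codimension two. We do not claim that every solution stays in this complement.
\end{remark}

\section{The root system and the actions on the bilattice}
Let $\cH_\ve$ be the pull-back of the hyperplane class of $\PP(V_\ve)$, and put $\cH=\cH_0+\cH_1$. The total transforms of the exceptional divisors are
\[
\cE_j=D_j+E_j,\qquad \cE'_j=D'_j,\qquad \cE''_j=E_j .
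\]
Together with $\cH_0,\cH_1$ they form a basis of $\Pic\cX_A$, through which we identify the Picard groups for all $A$. Let $h_\ve,e_j,e'_j,e''_j$ be the basis of $H_2(\cX_A,\Z)$ with
\[
\langle\cH_\ve,h_\ve\rangle=1,\qquad \langle\cE_j,e_j\rangle=\langle\cE'_j,e'_j\rangle=\langle\cE''_j,e''_j\rangle=-1,
\]
all other pairings being zero.

None of $I,F_j,F'_j$ contains a centre $C_k$, as one sees in the models $(\mathrm{II}_\ve)$. Listing the $Z_k$ and $Z'_k$ contained in each of them, we obtain
\begin{align}
I&=\cH-\sum_k(\cE_k+\cE'_k),\notag\\
F_j&=\cH_{j+1}-\cE_j-\sum_{k\in\Lambda_{j+1}\setminus\{j\pm1\}}\cE_k-\sum_{k\in\Lambda_j\setminus\{j\}}\cE'_k,\label{classes}\\
F'_j&=\cH_j-\cE'_j-\sum_{k\in\Lambda_j\setminus\{j\}}\cE_k .\notag
\end{align}
The centres $Z_j,Z'_j$ have codimension $N+1$, and the $C_j$ have codimension two. So the anti-canonical class decomposes as
\begin{equation}\label{anti}
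-K_{\cX_A}=(N+1)\cH-N\sum_j(\cE_j+\cE'_j)-\sum_j\cE''_j=(N+1)I+\sum_j(D_j+D'_j).
\end{equation}
On $\cX^\flat_A$ the terms $D'_j$ are absent. For $N=1$ that formula would read $2I+D_0+D_1+D_2+D_3$, the $D_4^{(1)}$ configuration of the sixth Painlev\'e equation.

Define roots and co-roots by
\[
\alpha_j=F_j-E_j,\qquad \check\alpha_j=h_j-e_j-e''_j .
\]
By \eqref{classes}, $\langle\alpha_i,\check\alpha_j\rangle$ is $-2$ for $i=j$, is $1$ for $i=j\pm1$, and is $0$ otherwise. This is the negative of the Cartan matrix of type $A^{(1)}_{2N+1}$. The null root is $\delta=\sum\alpha_j=-K_{\cX_A}$. The co-roots vanish on the lattice $B$ spanned by the boundary components $I,D_j,D'_j$. We write $\ell(\cD)=\langle\cD,\sum_j\check\alpha_j\rangle$, so that $\ell(\cH)=n$.

\begin{proposition}\label{reflection}
For $\cD\in\Pic\cX_A$ we have $s_j^*\cD=\cD+\langle\cD,\check\alpha_j\rangle\alpha_j$. Moreover $\sigma_\ve^*\alpha_j=\alpha_j$ for all $j$ and $\ve$.
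\end{proposition}
\begin{proof}
The group $\Pic\cX_A$ is generated by $B$, the $E_k$ and $F_j$. We have $\langle E_k,\check\alpha_j\rangle=\delta_{kj}$ and $\langle F_j,\check\alpha_j\rangle=-1$. So the first formula holds on these generators by Theorem \ref{main}.

If $j\notin\Lambda_\ve$, then $\sigma_\ve$ preserves $F_j$ and $E_j$. If $j\in\Lambda_\ve$, then $\sigma_\ve^*$ fixes $E_j+F'_j$. It also fixes
\[
F_j+F'_j=I+\cE_{j-1}+\cE_{j+1}+\sum_{k\in\Lambda_{j+1}}\cE'_k,
\]
and hence their difference $\alpha_j$.
\end{proof}

\noindent\textit{Translations}\\
For $\beta=\sum b_j\alpha_j$ with $b_j\in\Z$, put $\check\beta=\sum b_j\check\alpha_j$ and
\[
(\beta|\beta)=-\langle\beta,\check\beta\rangle=\sum_j(b_j-b_{j+1})^2 .
\]
By Proposition \ref{reflection} and Kac's formula \cite[\S6.5]{Kac}, the translations $T_\beta\in W$ can be labelled so that
\begin{equation}\label{kac}
T_\beta^*\cD=\cD-\ell(\cD)\beta+\Big(\langle\cD,\check\beta\rangle+\tfrac12\ell(\cD)(\beta|\beta)\Big)\delta .
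\end{equation}

Put $d(\cD)=\langle\cD,h_0+h_1\rangle$ and $\deg g=d(g^*\cH)$. The two components of $g$, as a birational map of $\PP^N\times\PP^N$, are given by coprime bihomogeneous polynomials. The number $\deg g$ is the sum of the four entries of their two bidegrees.

\begin{theorem}\label{degree}
\begin{enumerate}
\item For all $\beta$ and all $m\in\Z$,
\[
\deg(T_\beta\circ\tau^m)=2+2(N+1)^2(\beta|\beta)+4(N+1)m^2 .
\]
\item If $g\in\cG$ acts on the parameters with infinite order, then $\deg g^m=cm^2+O(|m|)$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $\gamma_\ve=\sum_{j\in\Lambda_\ve}(F'_j-E_j)$, so that $d(\gamma_\ve)=N+1$. Since $\cH=I+\sum_j(D_j+D'_j+E_j)$, Theorem \ref{main} gives
\[
\sigma_\ve^*\cH=\cH+\gamma_\ve,\qquad \sigma_\ve^*\gamma_\ve=-\gamma_\ve .
\]
We work modulo the span of the $D_j$ and $D'_j$, which is invariant and on which $d$ vanishes. By \eqref{classes}, $\gamma_0+\gamma_1\equiv(N+1)I$, and hence $\sigma_\ve^*\gamma_{\ve+1}\equiv\gamma_{\ve+1}+2\gamma_\ve$. By induction, an alternating product of $k$ factors $\sigma^*_0,\sigma^*_1$, of which $\sigma_\ve^*$ is applied last, sends $\cH$ to
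\[
\cH+\tfrac12k(k+1)\gamma_\ve+\tfrac12k(k-1)\gamma_{\ve+1}.
\]
With $k=2|m|$ this gives $\deg\tau^m=2+4(N+1)m^2$.

Now let $b=\sum b_j$. By \eqref{kac} and Proposition \ref{reflection},
\[
(T_\beta\circ\tau^m)^*\cH=(\tau^m)^*\cH-n\beta+\big(b+\tfrac n2(\beta|\beta)\big)\delta .
\]
Since $d(\beta)=b$ and $d(\delta)=n$, the formula follows.

\smallskip
2. The lattice $\Pic\cX_A/B$ has the basis $E_0,\dots,E_{n-1},\cH_1$. So the functionals
\[
a_j(\cD)=\langle\cD,\check\alpha_j\rangle,\qquad \eta(\cD)=\langle\cD,h_1-h_0\rangle
\]
identify it with $\Z^{n+1}$, and $\ell=\sum a_j$. Under this identification the push-forward by each generator is the linear map in the table of actions on parameters. For $s_j$ this is Proposition \ref{reflection}, and for $\pi,\rho$ it is immediate. For $\sigma_\ve$ it follows because, for $j\in\Lambda_\ve$, the classes $E_j$ and $F'_j$ have the same coordinates $a_k=\delta_{jk}$, while $\eta(E_j)=0$ and $\eta(F'_j)=-(-1)^\ve$.

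On the hyperplane $\sum a_j=0$ this action has finite image. Indeed, the corresponding $\theta_j$ are periodic and undergo signed permutations, and $2\eta-\sum_{j\in\Lambda_1}a_j$ changes at most by a sign. The action on $B$ is by permutations. So there is $k\geq1$ such that $M=(g^k)^*-1$ satisfies
\[
\ell\circ M=0,\qquad M(\ker\ell)\subset B,\qquad M(B)=0 .
\]
Hence $M^3=0$ and $M^2\cD=\ell(\cD)\Delta$ for a fixed $\Delta\in B$. For each $r$, it follows that $\deg g^{km+r}$ is a polynomial in $m\in\Z$ of degree at most two, in which $m^2$ has the coefficient $n\,d(\Delta)/2$. Degrees are non-negative, so $d(\Delta)\geq0$.

Suppose that $d(\Delta)=0$. Then $\deg g^{km}$ is an affine function which is non-negative on $\Z$, and so is constant. The class $(g^{km})^*\cH$ is that of the strict transform of a hypersurface of bounded bidegree. Its multiplicities along the centres are bounded too, so it takes finitely many values. As it is polynomial in $m$, we get $M\cH=0$. Since $\ell(\cH)\neq0$, the element $g^k$ then acts trivially on $\Pic\cX_A/B$, and hence on the $a_j$ and $\eta$. This contradicts the hypothesis.
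\end{proof}

For example, the discrete Painlev\'e system $T_{\alpha_j}$ satisfies $\deg T_{\alpha_j}^m=2+4(N+1)^2m^2$.

\section{Non-existence of a regularisation by isomorphisms}
Let $\K=\C(a_1,\dots,a_{n-1},\eta,t)$ be the field of parameters. The construction of \S2 applies over $\K$ and gives a variety with function field $\F$. The group $\cG$ acts on $\F$ and maps $\K$ to itself.

We call $g\in\cG$ \emph{regularisable} if there is a projective $\K$-variety $\cY$, possibly singular, with function field $\F$, such that $g$ is induced by an automorphism of the scheme $\cY$. This automorphism covers the action of $g$ on $\K$. In other words, $\cY$ is the generic member of a family of projective models on which $g$ acts by isomorphisms. For $N=1$, Sakai's surfaces form such a family \cite{Sak}.

\begin{theorem}\label{nogo}
For $N\geq2$, no element of infinite order of $\widetilde W$ is regularisable.
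\end{theorem}

It is well known that automorphisms of projective varieties cannot have linear degree growth; see \cite{DF} for surfaces. We need the following non-autonomous version. Let $\cZ$ be a normal projective $\K$-variety with an ample class $\cL$. For a non-zero rational function $\varphi$ with polar divisor $(\varphi)_\infty$, put
\[
\hgt\varphi=(\varphi)_\infty\cdot\cL^{\dim\cZ-1}.
\]
Then $\hgt(\varphi\psi)\leq\hgt\varphi+\hgt\psi$ and $\hgt\varphi^{-1}=\hgt\varphi$. The function $\hgt$ is bounded on every finite-dimensional $\K$-space of functions, and $\hgt\varphi$ is at least the number of components of $(\varphi)_\infty$.

\begin{lemma}\label{nolinear}
Let $g$ be an automorphism of the scheme $\cZ$ covering an automorphism of $\K$. If $\hgt g^m(\varphi)=O(|m|)$ for $m\in\Z$, then $\hgt g^{km}(\varphi)$ is independent of $m$ for some $k\geq1$.
\end{lemma}
\begin{proof}
Such an automorphism preserves intersection numbers, so
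\[
\hgt g^m(\varphi)=(\varphi)_\infty\cdot\big((g^{-m})^*\cL\big)^{\dim\cZ-1}.
\]
Here $g^*$ is an automorphism of the finite-rank lattice of Cartier divisors modulo numerical equivalence. Hence this sequence has the form $\sum_ip_i(m)\zeta_i^m$, with non-zero polynomials $p_i$ and distinct non-zero algebraic integers $\zeta_i$. Its values are integers, so the set of the $\zeta_i$ is stable under Galois conjugation. The bound for $m\to\pm\infty$ forces $|\zeta_i|=1$ and $\deg p_i\leq1$. By Kronecker's theorem the $\zeta_i$ are roots of unity. For a suitable $k$, the function $m\mapsto\hgt g^{km}(\varphi)$ is therefore affine. It is non-negative on $\Z$, hence constant.
\end{proof}

By Theorem \ref{main}, $W$ preserves the divisor $D_0$, so it acts on the function field $\F_0$ of $D_0$. We look for an element of $\F_0$ which violates Lemma \ref{nolinear}.

Normalise $u_1=1$. On $D_0$ we have $f_0=0$, so $u_{n-1}=t$ and
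\[
f_2+f_4+\dots+f_{n-2}=t-1 .
\]
By Lemma \ref{models}(2), the functions $u_2,\dots,u_{n-2}$ restrict to elements of $\F_0$. Moreover $u_2,f_3,f_4,\dots,f_{n-2}$ are algebraically independent generators of $\F_0$ over $\K$. The reflections $s_2,\dots,s_{n-2}$ act by their usual formulae. The functions $r_{\pm1}$ have poles along $D_0$, and $s_{\pm1}$ multiplies $u_{\pm1}$ by $1+a_{\pm1}/r_{\pm1}$. Hence $s_{\pm1}$, like $s_0$, fix $u_2,\dots,u_{n-2}$ in $\F_0$.

Define polynomials in $\F_0[x]$ by $P_n=0$, $P_{n-1}=1$ and
\begin{equation}\label{cont}
P_p=f_pP_{p+1}+(\theta_p-x)P_{p+2}\qquad(p=n-2,\dots,2).
\end{equation}
Put $P=P_2$ and $R=P_3$. Both have degree $N-1$, with leading coefficients $(-1)^{N-1}(t-1)$ and $(-1)^{N-1}$ respectively.

\begin{lemma}\label{cocycle}
\begin{enumerate}
\item The $2N-2$ non-leading coefficients of $P$ and $R$ are algebraically independent over $\K$. In particular
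\[
\varphi=\prod_{P(\lambda)=0}R(\lambda)
\]
is a non-zero element of $\F_0$.
\item The coefficients of $P$ are $W$-invariant. We have $s_k(\varphi)=\varphi$ for $k\neq2$, and
\[
s_2(\varphi)=\varphi\,P(\theta_1)/P(\theta_2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. For $2\leq p\leq n-2$, the value $P_{p+1}(\theta_p)$ is a polynomial in $f_{p+1},\dots,f_{n-2}$ in which their product occurs. So it is non-zero, and
\[
f_p=\frac{P_p(\theta_p)}{P_{p+1}(\theta_p)},\qquad P_{p+2}=\frac{P_p-f_pP_{p+1}}{\theta_p-x}.
\]
Thus the $2N-2$ independent elements $f_3,\dots,f_{n-2}$ are rational functions of the $2N-2$ coefficients in question.

2. The reflections $s_0,s_{\pm1}$ fix $f_2,\dots,f_{n-2}$ and $\theta_2,\dots,\theta_{n-3}$, and hence all $P_p$. For $2\leq k\leq n-2$, the reflection $s_k$ exchanges $\theta_{k-1}=\theta_k+a_k$ with $\theta_k$ and sends $f_{k\pm1}$ to $f_{k\pm1}\mp a_k/f_k$. It fixes $P_p$ for $p\geq k+2$. From \eqref{cont} we obtain successively
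\[
s_k(P_{k+1})=P_{k+1}-\frac{a_k}{f_k}P_{k+2},\qquad s_k(P_k)=P_k,\qquad s_k(P_{k-1})=P_{k-1},
\]
the last for $k\geq3$. So $s_k$ fixes every $P_p$ with $p\neq k+1$. In particular $P$ is invariant, and $R$ is moved only by $s_2$. Eliminating $P_4$ by \eqref{cont}, we find
\[
(\theta_2-x)\,s_2(R)=(\theta_1-x)R-\frac{a_2}{f_2}P .
\]
Now take the product over the roots of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose that $g\in\widetilde W$ has infinite order and is regularised on $\cY$. After passing to a power, $g$ is a translation in $W$. So $g(\theta_j)=\theta_j+\nu_j$, where the integers $\nu_j$ are $n$-periodic, not all zero, and have sum zero over a period.

The centre of the valuation $D_0$ on $\cY$ is $g$-invariant, so $g$ lifts to the blow-up of that centre. We repeat this operation. By Zariski's lemma \cite[Lemma 2.45]{KM}, after finitely many steps the centre is a divisor with function field $\F_0$. Its normalisation $\cZ$ is a normal projective model of $\F_0$ on which $g$ acts as an automorphism.

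To compute $g^m(\varphi)$, adjoin to $\F_0$ symbols $\Gamma(c)$ for $c\in\bigcup_j(\theta_j+\Z)$, subject only to
\[
\Gamma(c)=P(c)\,\Gamma(c-1).
\]
Since the coefficients of $P$ are invariant, the action of $W$ extends by $w(\Gamma(c))=\Gamma(w(c))$. Each $s_k$ with $k\neq2$ permutes $\theta_2,\dots,\theta_{n+1}$. The reflection $s_2$ sends $\theta_2$ to $\theta_1$, and $\theta_{n+1}=\theta_1-1$ to $\theta_2-1$. So it multiplies $\prod_{j=2}^{n+1}\Gamma(\theta_j)$ by $P(\theta_1)/P(\theta_2)$. By Lemma \ref{cocycle}, the quotient of $\varphi$ by this product is $W$-invariant. Therefore
\begin{equation}\label{gamma}
g^m(\varphi)=\varphi\prod_{j=2}^{n+1}\frac{\Gamma(\theta_j+m\nu_j)}{\Gamma(\theta_j)} .
\end{equation}
Put $\nu=\frac12\sum_{j=2}^{n+1}|\nu_j|>0$. The product in \eqref{gamma} has $\nu|m|$ factors $P(c)$ in its numerator and $\nu|m|$ in its denominator, with pairwise distinct $c\in\K$. All $P(c)$ lie in the $\K$-span of the coefficients of $P$. Hence $\hgt g^m(\varphi)=O(|m|)$.

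By Lemma \ref{cocycle}(1), the non-leading coefficients of $P$ define a dominant rational map from $\cZ$ to the affine space of dimension $N-1\geq1$. Choose a dense open set of $\cZ$ on which this map is a smooth morphism and $\varphi$ is a unit. Its image is open and dense. The equations $P(c)=0$ define pairwise distinct hyperplanes, so all but finitely many of them meet the image. Their preimages are non-empty divisors, no two of which have a common component. By \eqref{gamma}, $g^m(\varphi)$ has at least $\nu|m|-C$ polar components, with $C$ independent of $m$. Thus $\hgt g^m(\varphi)\to\infty$ as $|m|\to\infty$, which contradicts Lemma \ref{nolinear}.
\end{proof}

\begin{remark}
For $N=1$ the polynomial $P$ is constant and the obstruction disappears, in agreement with \cite{Sak}. The argument concerns translations of the $a_j$. It does not decide whether the additional translation $\tau$ is regularisable.
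\end{remark}

\end{document}
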